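\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Heis}{He}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Picard Numbers of Rigid Hyperelliptic Manifolds]{The Picard Number and the Holonomy of Rigid Hyperelliptic Manifolds}
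\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite group whose order has no prime divisor above $n\geq 3$ is a quotient of the holonomy group of a rigid hyperelliptic manifold of Picard number $\pi(n)$, the number of primes up to $n$. For solvable holonomy this value is optimal. In particular, the least possible Picard number, two, occurs in unbounded dimension and with any group of order $2^a3^b$ as a quotient of the holonomy. The manifolds are \'etale quotients of powers of the Fermat elliptic curve and have trivial canonical bundle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The fundamental group $\Gamma$ of a compact flat Riemannian manifold is an extension
\[
0\to\Lambda\to\Gamma\to G\to 1
\]
of the finite holonomy group $G$ by a lattice, and the $G$-module $\Lambda\otimes\QQ$ is called the \emph{rational holonomy representation}. Compact flat K\"ahler manifolds other than tori are known as \emph{hyperelliptic manifolds}. By a theorem of Auslander and Kuranishi \cite{AK}, every finite group is a holonomy group. Their construction, however, uses representations with very many irreducible constituents, and the resulting manifolds have very many moduli.

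Some reducibility cannot be avoided. Hiss and Szczepa\'nski \cite{HS91} proved that the rational holonomy representation is reducible in dimension at least two. Lutowski \cite{Lutowski} showed that it has at least two non-isomorphic constituents unless the manifold is a torus. It follows that a \emph{rigid} hyperelliptic manifold $X$ has Picard number $\varrho(X)\geq 2$. Such a manifold has no complex moduli, and $\varrho(X)$ is the number of its K\"ahler moduli. Demleitner and Glei\ss ner \cite{DG} proved that rigid hyperelliptic manifolds first appear in dimension four and classified them there. Only two groups occur: $\ZZ_3^2$, with $\varrho=4$, and the Heisenberg group $\Heis(3)$, with $\varrho=2$.

In this paper we ask, in arbitrary dimension, how far a small number of moduli restricts the holonomy group. The answer is expressed in terms of primes. Our first main result is an obstruction.

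\begin{theorem}\label{main1}
Let $M$ be a compact flat manifold with $b_1(M)=0$ and solvable holonomy group, and let $r$ be the number of prime divisors of $|H_1(M,\ZZ)|$. Then the rational holonomy representation of $M$ has at least $r$ pairwise non-isomorphic irreducible constituents. If $M$ is a rigid hyperelliptic manifold, then $\varrho(M)\geq r$.
\end{theorem}

Our second and principal result says that one constituent for each prime is enough, however large and complicated the prescribed group may be.

\begin{theorem}\label{main2}
Let $n\geq 3$, let $\pi(n)$ be the number of primes $p\leq n$, and let $Q$ be any finite group whose order has no prime divisor larger than $n$. Then there is a rigid hyperelliptic manifold $X$ with the following properties:
\begin{enumerate}
\item The holonomy group of $X$ maps onto $Q$ with solvable kernel.
\item $\varrho(X)=b_2(X)=\pi(n)$. The complex holonomy representation is a sum of $\pi(n)$ pairwise non-isomorphic irreducible representations, each with character field $\QQ(\zeta_3)$.
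\item $X$ is an \'etale quotient of a power of the elliptic curve $\CC/\ZZ[\zeta_3]$, and its canonical bundle is trivial.
\item The groups $\Aut(X)$ and $\Out(\pi_1(X))$ are finite.
\end{enumerate}
\end{theorem}

A finite group is called an \emph{$\mathcal R_1$-group} if it is the holonomy group of a flat manifold whose fundamental group has finite outer automorphism group. These groups were studied in \cite{HS95} and \cite{Sz96}, see also the problem list \cite{Sz06}.

\begin{cor}\label{maincor}\
\begin{itemize}
\item[(a)] Every group of order $2^a3^b$ is a quotient of the holonomy group of a rigid hyperelliptic manifold of Picard number two. Such manifolds exist in arbitrarily large dimension.
\item[(b)] Let $n\geq3$ and let $Q$ be a solvable group such that the prime divisors of $|Q|$ and of $|Q/[Q,Q]|$ are exactly the primes $p\leq n$. Among the rigid hyperelliptic manifolds with a solvable holonomy group mapping onto $Q$, the least Picard number is exactly $\pi(n)$.
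\item[(c)] Every finite group is a quotient of an $\mathcal R_1$-group.
\end{itemize}
\end{cor}

Thus the theorems of Hiss--Szczepa\'nski and Lutowski are sharp even for rigid manifolds. The Heisenberg fourfolds of \cite{DG} belong to an infinite class whose holonomy groups have unbounded rank and derived length. By \cite[Theorem B]{BDP}, the Teichm\"uller space of flat metrics on the manifold $X$ of Theorem \ref{main2} has dimension $\pi(n)$.

The word ``quotient'' cannot be dropped. A symmetric group has only real characters, so it is never the holonomy group of a rigid hyperelliptic manifold, and $\ZZ_5$ is not an $\mathcal R_1$-group. We do not determine which groups occur exactly as holonomy groups. We also do not know whether non-solvable holonomy allows a bound for $\varrho$ that is independent of $Q$. No attempt is made to keep the dimension of $X$ small.

Several ingredients have precedents. Induced tori are a standard source of free actions, cf.\ \cite{CW}, and flat manifolds with $b_1=0$ were studied in \cite{HillerSah}. Normal subgroups of order prime to $p$ serve as an obstruction already in \cite{HS91} and \cite{Lutowski}. Two further devices are familiar from the theory of elusive permutation groups \cite{Cameron}, \cite{CLMOX}: covering a module by the conjugates of one hyperplane, and using a non-split extension to push the elements of prime order into a normal subgroup. The difficulty here is to do all this inside a single irreducible representation for each prime.

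The paper is organized as follows. Section \ref{sec-prelim} collects preliminaries, and Theorem \ref{main1} is proved in Section \ref{sec-first}. In Section \ref{sec-wreath} we introduce \emph{$p$-seeds}. These are irreducible actions on tori in which all elements of order $p$ act freely, and we show that an arbitrary quotient group can be attached to a seed without destroying irreducibility. Seeds are constructed in Section \ref{sec-seeds}. In the last section we combine one seed for each prime and prove Theorem \ref{main2}.

\bigskip

\textbf{Notation.} We put $\omega:=\zeta_3$ and $K:=\QQ(\omega)$, and write $\ZZ_m$ for the cyclic group of order $m$. The localization of $\ZZ$ at $p$ is $\ZZ_{(p)}$. A $p'$-group is a finite group of order prime to $p$. The regular wreath product of finite groups $Z$ and $P$ is $Z\wr P=Z^P\rtimes P$, and $Z^P$ is its \emph{base}.

\section{Basic Definitions and Preliminaries}\label{sec-prelim}

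Let $X$ be a hyperelliptic manifold with holonomy group $G$. Its \emph{complex holonomy representation} $W$ is the action of $G$ on the tangent space of the covering torus. It satisfies $\Lambda\otimes\CC\simeq W\oplus\overline W$. We use the following criterion from \cite[Section 2]{DG}: \emph{$X$ is rigid if and only if $W$ and $\overline W$ have no irreducible constituent in common.}

\begin{prop}\label{picard}
Let $X$ be rigid and let $m_1,\ldots,m_k$ be the multiplicities of the distinct irreducible constituents of $W$. Then $b_1(X)=0$ and $\varrho(X)=b_2(X)=\sum m_i^2$.
\end{prop}

\begin{proof}
The trivial representation is self-conjugate, so it does not occur in $W$ and $b_1(X)=0$. Since $W^\vee\simeq\overline W$, we have
\[
H^{2,0}(X)=(\wedge^2W^\vee)^G\subset\Hom_G(W,\overline W)=0\qquad\text{and}\qquad H^{1,1}(X)\simeq\End_G(W).
\]
The claim follows from the Lefschetz theorem on $(1,1)$-classes.
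\end{proof}

For the constructions it is convenient to work with real tori and to allow translations.

\begin{defin}
Let $G$ be a finite group. A \emph{$G$-torus} is a real torus $T=(\Lambda\otimes\RR)/\Lambda$ with an action of $G$ by affine maps $g(x)=\rho(g)x+\tau(g)$, not necessarily faithful. We write $V(T):=\Lambda\otimes\QQ$ for the representation given by $\rho$. The $G$-torus $T$ is called
\begin{itemize}
\item \emph{$p$-free} if every element of order $p$ acts without fixed points;
\item of \emph{rational type} if $\End_{\QQ G}V(T)=\QQ$;
\item of \emph{Eisenstein type} if $\Lambda$ is a $\ZZ[\omega]$-module, the maps $\rho(g)$ are $\ZZ[\omega]$-linear, and $\End_{\QQ G}V(T)=K$.
\end{itemize}
\end{defin}

In both types $V(T)$ is irreducible. We identify the $p$-torsion subgroup $T[p]$ with $\Lambda/p\Lambda$.

\begin{rem}\label{induced}\
\begin{enumerate}
\item An action that is $p$-free for every prime $p$ is free. If $T$ is a complex torus on which $G$ acts freely and holomorphically, and $\rho(G)\neq1$, then $T/G$ is a hyperelliptic manifold with holonomy group $\rho(G)$.
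\item Let $H\leq G$ and let $T_0$ be an $H$-torus. The \emph{induced torus} $\Ind_H^GT_0$ consists of the maps $f\colon G\to T_0$ with $f(hg)=h(f(g))$ for $h\in H$, and $G$ acts by right translation. Evaluation at coset representatives identifies it with a product of copies of $T_0$. These are permuted transitively by $G$, and $H$ is the stabilizer of the first one. If a conjugate of $g\in G$ lies in $H$ and has no fixed point on $T_0$, then $g$ has no fixed point on $\Ind_H^GT_0$. If the translation parts of $T_0$ are $p$-torsion, the same is true for the induced torus.
\end{enumerate}
\end{rem}

Irreducibility will always be checked by the following form of Clifford's criterion.

\begin{lemma}\label{clifford}
Let $V=\bigoplus V_i$ be a $\QQ G$-module whose summands are permuted transitively by $G$, and let $H$ be the stabilizer of $V_1$. Suppose that a subgroup $N\leq G$ stabilizes every $V_i$ and that $\Hom_N(V_i,V_j)=0$ for $i\neq j$. Then $\End_{\QQ G}V=\End_{\QQ H}V_1$.
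\end{lemma}

\begin{proof}
A $G$-endomorphism preserves every $V_i$ and is determined by its restriction to $V_1$. Conversely, every $H$-endomorphism of $V_1$ extends to $V=\Ind_H^GV_1$.
\end{proof}

\section{Proof of the First Main Theorem}\label{sec-first}

Let $\Gamma=\pi_1(M)$, with lattice $\Lambda$ and holonomy group $G$. Since $H^2(G,V)=0$ for $V:=\Lambda\otimes\QQ$, we may view $\Gamma$ as a subgroup of $\Aff(V)$. Let $V=V_1\oplus\ldots\oplus V_k$ be the isotypical decomposition and $G_i$ the image of $G$ in $\GL(V_i)$.

\begin{prop}\label{peeling}
Let $p$ be a prime such that each $G_i$ has a non-trivial normal $p'$-subgroup $N_i$. Then every homomorphism $\eta\colon\Gamma\to\ZZ_p$ is trivial.
\end{prop}

\begin{proof}
The fixed space of $N_i$ in $V_i$ is a $G$-submodule. It is zero, because $V_i$ is isotypical and faithful for $G_i$.

Put $L:=\ZZ_{(p)}\Lambda$ and $\Gamma_0:=L\cdot\Gamma\leq\Aff(V)$. For each $C\leq G$ of order $p$, the map $H^2(C,\Lambda)\to H^2(C,L)$ is an isomorphism. Hence $\Gamma_0$, like $\Gamma$, has no element of order $p$. Since $\Gamma/p\Lambda=\Gamma_0/pL$, the homomorphism $\eta$ extends to $\Gamma_0$.

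Assume $\eta\neq0$. The group $\Gamma_0$ acts affinely on each $V_i$. We construct points $x_i\in V_i$ such that the groups
\[
\Gamma_i:=\{\gamma\in\Gamma_0 \mid \gamma(x_j)=x_j\text{ for all }j\leq i\}
\]
have two properties:
\begin{itemize}
\item[(i)] the image of $\Gamma_i$ in $G$ has $p$-power index;
\item[(ii)] $\eta$ is non-trivial on $\Gamma_i$.
\end{itemize}
This suffices: $\Gamma_k$ fixes a point of $V$ and is therefore finite, so by (ii) it contains an element of order $p$, a contradiction.

Suppose that $\Gamma_{i-1}$ has been constructed. Let $B$ be its image in $\Aff(V_i)$ and $A\leq B$ the subgroup of translations. The group $A$ contains $A_0:=L\cap V_i$ with finite index. As $V_i/A_0$ is a $p$-primary torsion group, $A/A_0$ is a finite $p$-group and $A$ is a $\ZZ_{(p)}$-module.

By (i), the subgroup $B/A\leq G_i$ has $p$-power index, so it contains $N_i$. Since $|N_i|$ is invertible on $A$, the preimage of $N_i$ in $B$ splits over $A$, and all complements are conjugate under $A$. Fix a complement. It has a unique fixed point $x_i\in V_i$, which is then fixed by its normalizer. The Frattini argument gives
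\[
B=A\rtimes B_{x_i}.
\]

The $\Gamma_{i-1}$-orbit of $x_i$ is thus $x_i+A$. The index of the image of $\Gamma_i$ in the image of $\Gamma_{i-1}$ in $G$ equals the number of orbits of $L\cap\Gamma_{i-1}$ on $x_i+A$. This number divides $|A/A_0|$, which proves (i).

If $\eta$ were trivial on $\Gamma_i$, its restriction to $\Gamma_{i-1}$ would factor through $B$ and vanish on $B_{x_i}$. It also vanishes on $A$: since $N_i$ has invertible order and no fixed vectors, $A=\sum_{g\in N_i}(g-1)A\subset[B,B]$. So $\eta$ would be trivial on $\Gamma_{i-1}$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Since $b_1(M)=0$, each $G_i$ is a non-trivial solvable group. It therefore has a non-trivial normal $p_i$-subgroup for some prime $p_i$. By Proposition \ref{peeling}, every prime divisor of $|H_1(M,\ZZ)|$ is one of $p_1,\ldots,p_k$. Hence $k\geq r$. In the rigid case, different $V_i$ contribute different constituents to $W$, so $\varrho(M)\geq k$ by Proposition \ref{picard}.
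\end{proof}

\section{Seeds and Prescribed Quotients}\label{sec-wreath}

By \cite{HS91}, a non-trivial irreducible action on a torus is never free. We therefore ask for freeness at one prime only, and keep track of the part of the group that may still have fixed points.

\begin{defin}
A \emph{$p$-seed} consists of a finite group $Z$, a $p$-free $Z$-torus $T\neq0$, and a surjection $Z\to S\times\ZZ_p$ whose kernel $O$ is a $p$-group without non-zero fixed vectors in $V(T)$. We call $S$ the \emph{top} of the seed. Its order may be divisible by $p$.
\end{defin}

\noindent
{\bf Scheme for the Construction}
\begin{enumerate}
\item We show that the top $S$ of a seed can be enlarged to $S\times Q$, for any finite group $Q$, without changing the type of the torus.
\item For each $p$ we construct a $p$-seed of Eisenstein type whose top is solvable and involves only primes dividing $6p(p^2-1)$.
\item We enlarge all seeds with $p\leq n$ to one common top and form the fiber product. An element of order $q$ then acts freely on the factor belonging to $q$.
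\end{enumerate}

To keep the representation irreducible, we will let a group $P$ permute copies of $T$ regularly. An element of order $p$ that permutes the copies freely would have a fixed point, so such elements must be avoided. The next proposition does this using only one copy of $\ZZ_p$ in each coordinate. It is the key to step (1).

\begin{prop}\label{cover}
Let $Q$ be a finite group and $p$ a prime. There are a finite group $P$, a surjection $P\to Q$ whose kernel is a $p$-group, and a subgroup $\widetilde P\leq\ZZ_p\wr P$ mapping onto $P$, such that:
\begin{itemize}
\item[(a)] every element of order $p$ of $\widetilde P$ lies in the base $\ZZ_p^P$;
\item[(b)] $\widetilde P\cap\ZZ_p^P$ projects onto each factor $\ZZ_p$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: a $p$-free torus with cyclic representation.} Let $C_1,\ldots,C_s$ be the subgroups of order $p$ of $Q$, where $s\geq 0$. Put $B:=\ZZ_{p^{s+1}}$ and $G_0:=Q\times B$. For $1\leq j\leq s$, let $\xi_j$ be a primitive $p^j$-th root of unity and $F_j$ the real torus with lattice $\ZZ[\xi_j]$. The point $(1-\xi_j)^{-1}\in F_j$ has order $p$ and is fixed by $\xi_j$. So $C_j\times B$ acts on $F_j$, a generator of $C_j$ by translation by this point and a generator of $B$ by multiplication by $\xi_j$. Consider the $G_0$-torus
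\[
T_0:=\RR/\ZZ\times\prod_{j=1}^s\Ind_{C_j\times B}^{G_0}F_j,
\]
where $G_0$ acts on $\RR/\ZZ$ through a faithful action of $B$ by translations.

An element of order $p$ either has a non-trivial $B$-component or generates some $C_j$. Hence $T_0$ is $p$-free. Moreover,
\[
V(T_0)=\QQ\oplus\bigoplus_{j=1}^s\QQ[Q/C_j]\otimes\QQ(\xi_j)
\]
is a quotient of $\QQ[G_0]=\QQ[Q]\otimes\QQ[B]$, because $\QQ,\QQ(\xi_1),\ldots,\QQ(\xi_s)$ are distinct summands of $\QQ[B]$. Thus $V(T_0)$ is a cyclic module, and so is its dual, which is isomorphic to it.

Let $\Lambda$ be the lattice of $T_0$. The pairs consisting of an element of $G_0$ and a lift of its action to $\Lambda\otimes\RR$ form an extension
\[
0\to\Lambda\to\Delta\to G_0\to1.
\]
An affine map of finite order has a fixed point, so $\Delta$ has no element of order $p$.

\emph{Step 2: finite quotients of $\Delta$.} Choose $f\in\Hom(\Lambda,\ZZ)$ that generates $\Hom(\Lambda,\QQ)$ over $\QQ[G_0]$, and put
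\[
L_a:=\{x\in\Lambda\mid f(gx)\in p^a\ZZ\ \text{ for all }g\in G_0\}.
\]
This is a normal subgroup of $\Delta$ of $p$-power index in $\Lambda$. The forms $f\circ g$ span a subgroup of finite index in $\Hom(\Lambda,\ZZ)$, so we can fix $a$ with $L_a\subset p\Lambda$. Define
\[
P:=\Delta/L_a,\qquad\widetilde P:=\Delta/L_{a+1},\qquad A:=L_a/L_{a+1}.
\]
The kernel of $P\to Q$ is a $p$-group.

We claim that every element of order $p$ of $\widetilde P$ lies in $A$. Let $\gamma\in\Delta$ satisfy $\gamma^p\in L_{a+1}$. Then $\gamma^p=y^p$ for some $y\in\Lambda$, in multiplicative notation. As $\gamma$ centralizes $y^p$ and $\Lambda$ is torsion-free, it centralizes $y$. Hence $(\gamma y^{-1})^p=1$, which forces $\gamma=y\in\Lambda$. Now $\gamma^p\in L_{a+1}$ means precisely that $\gamma\in L_a$. This proves the claim. Since $p$ divides $|B|$, it also shows that $A\neq0$.

\emph{Step 3: the embedding.} Let $\chi\colon A\to\ZZ_p$ be given by $\chi(x)=p^{-a}f(x)\bmod p$. By the definition of $L_{a+1}$, the $\widetilde P$-conjugates of $\chi$ have no common kernel. Compose the Kaloujnine--Krasner embedding $\widetilde P\to A\wr P$ with the map $A\wr P\to\ZZ_p\wr P$ induced by $\chi$. The preimage of the base is $A$, and on $A$ the coordinates of this homomorphism are the conjugates of $\chi$. It is therefore injective, and (a) and (b) hold.
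\end{proof}

The group $Z\wr P$ acts on $T^P$, the base coordinatewise and $P$ by permuting the factors.

\begin{prop}\label{wreath}
Let $(Z,T)$ be a $p$-seed with top $S$, and let $Q$ be a finite group. There are a finite group $P$ of order divisible by $|Q|$, a subgroup $G\leq Z\wr P$, and a surjection $G\to S\times Q$ such that:
\begin{enumerate}
\item its kernel is a $p$-group without non-zero fixed vectors in $V(T^P)$;
\item the $G$-torus $T^P$ is $p$-free;
\item $\End_{\QQ G}V(T^P)=\End_{\QQ Z}V(T)$;
\item if $g\in G$ has order $p$ or has trivial linear part, then its image in $Q$ is trivial.
\end{enumerate}
\end{prop}

\begin{proof}
Take $P$ and $\widetilde P$ from Proposition \ref{cover}. The surjection $Z\to S\times\ZZ_p$ induces a surjection
\[
Z\wr P\to(S^P\times\ZZ_p^P)\rtimes P
\]
with kernel $O^P$. The target contains $S\times\widetilde P$, where $S$ is embedded diagonally in $S^P$. Let $G$ be the preimage of this subgroup.

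(1) The kernels of the surjections $G\to S\times\widetilde P\to S\times P\to S\times Q$ are $p$-groups. The first one is $O^P$, which has no non-zero fixed vectors.

(2) Let $g\in G$ have order $p$. Its image in $\widetilde P$ has order $1$ or $p$, so it lies in the base. Hence $g=(z_x)_{x\in P}\in Z^P$. Some $z_x$ has order $p$ and has no fixed point on $T$, so $g$ has no fixed point on $T^P$.

(3) The group $G$ permutes the summands $V_x$ of $V(T^P)$ transitively. The stabilizer of a summand is $G\cap Z^P$. By Proposition \ref{cover} (b), it projects onto each factor $Z$. The $x$-th factor of $O^P$ has no non-zero fixed vector in $V_x$ and acts trivially on the other summands. So Lemma \ref{clifford} applies with $N=O^P$.

(4) In both cases $g$ lies in $Z^P$, so its image in $P$ is trivial.
\end{proof}

\section{Construction of Seeds}\label{sec-seeds}

Our building block is the real torus
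\[
E_p:=\Big\{x\in(\RR/\ZZ)^{\FF_p}\ \Big|\ \sum_i x_i=0\Big\}
\]
of dimension $p-1$. The affine group $\AGL(1,\FF_p)$ acts on it by permuting the coordinates. Since this permutation action is $2$-transitive, $E_p$ is of rational type. The characters of the subgroup $\FF_p\leq\AGL(1,\FF_p)$ that occur in $V(E_p)\otimes\CC$ are the non-trivial ones. The point
\[
t:=(1/p,\ldots,1/p)\in E_p
\]
has order $p$ and is fixed by $\AGL(1,\FF_p)$. Hence $\AGL(1,\FF_p)\times\FF_p$ acts on $E_p$, where $j$ in the second factor acts as the translation by $jt$.

\subsection{Seeds of Rational Type}

\begin{lemma}\label{covering}
For every prime $p$ there are a solvable group $S$, a finite $\FF_pS$-module $U$, and linear forms $\psi\neq0$ and $\lambda$ on $U$ such that:
\begin{itemize}
\item[(a)] every prime divisor of $|S|$ divides $p^2-1$;
\item[(b)] the stabilizer $S_0\leq S$ of the line $\FF_p\psi$ fixes $\lambda$ and is transitive on the non-zero elements of this line;
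\item[(c)] for every $u\in U\setminus\{0\}$, the form $\lambda$ takes at least two values on the set $Su\cap\ker\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The case $p=2$.} Let $S=\ZZ_9$ act by shifts on
\[
U:=\{u\in\FF_2^{\ZZ_9}\mid u_i+u_{i+3}+u_{i+6}=0\text{ for all }i\},
\]
and put $\psi(u):=u_0$ and $\lambda(u):=u_1+u_2$. The nine coordinate functions are distinct on $U$, so $S_0=1$. For (c) we have to show that $u_{i+1}+u_{i+2}$ takes both values as $i$ runs through the zeros of $u$. Each of the three \emph{columns} $(u_i,u_{i+3},u_{i+6})$ either vanishes or has exactly one zero.

Suppose that some column vanishes, say $u_0=u_3=u_6=0$. The values at $i=0,3,6$ are the entries of $(u_1,u_4,u_7)+(u_2,u_5,u_8)$. This vector has even weight, so both values occur unless it is zero. If it is zero, the two columns are equal and non-zero. After a shift by a multiple of $3$ we have $u_1=u_2=0$ and $u_4=1$. Then the value is $0$ at $i=0$ and $1$ at $i=2$.

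If no column vanishes, $u$ has exactly three zeros, and they are distinct modulo $3$. The cyclic sequence of distances between consecutive zeros is therefore $(1,1,7)$, $(1,4,4)$ or $(2,2,5)$. The value is $0$ at a zero followed by a distance of at least $4$. It is $1$ at a zero followed by the distance $2$, and at a zero followed by the distance $1$ and then a larger one. Both kinds of zeros occur in each of the three cases.

\emph{The case $p>2$.} Let $F:=\FF_{p^2}$, and let $S_1:=F^*\times F^*$ act on $U_1:=F^3$ by
\[
(s,s')\cdot(a,b,c):=(sa,\ s'b,\ ss'c).
\]
Put $\Phi(a,b,c):=a+b+c$. On every non-zero orbit, $\Phi$ takes every value $e\in F^*$. Indeed, if $b=c=0$, take $s=e/a$. Otherwise choose $s\in F^*$ with $sa\neq e$ and $b+sc\neq0$, and take $s'=(e-sa)/(b+sc)$.

Fix an $\FF_p$-linear isomorphism $F\simeq\FF_p^2$ and write $\Phi=(\psi_1,\lambda_1)$. Suppose that $\psi_1\circ(s,s')=d\psi_1$ with $d\in\FF_p^*$. Restricting to the three copies of $F$ gives $s=s'=ss'=d$, so $s=s'=1$.

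Now let $S:=S_1\wr\FF_p^*$ act on $U:=U_1^{\FF_p^*}$, and define
\[
\psi(u):=\sum_{d\in\FF_p^*}d\,\psi_1(u_d),\qquad\lambda(u):=\sum_{d\in\FF_p^*}\lambda_1(u_d).
\]
The subgroup $\FF_p^*$ fixes $\lambda$ and permutes the non-zero multiples of $\psi$ transitively. By the previous paragraph, no non-trivial element of the base stabilizes $\FF_p\psi$. Hence $S_0=\FF_p^*$, which proves (b). Using the base, we can move each non-zero component $u_d$ so that $\psi_1(u_d)=0$ and $\lambda_1(u_d)$ is any prescribed element of $\FF_p^*$. As $p>2$, this proves (c).
\end{proof}

\begin{prop}\label{rationalseed}
For every prime $p$ there is a $p$-seed of rational type whose translation parts are $p$-torsion and whose top is the group $S$ of Lemma \ref{covering}.
\end{prop}

\begin{proof}
Put $Z:=(U\rtimes S)\times\FF_p$ and $H:=(U\rtimes S_0)\times\FF_p$. For $s\in S_0$, define $d(s)\in\FF_p^*$ by $\psi\circ s=d(s)\psi$. By Lemma \ref{covering} (b),
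\[
H\to\AGL(1,\FF_p)\times\FF_p,\qquad(u,s,j)\mapsto\big(x\mapsto d(s)x+\psi(u),\ \lambda(u)+j\big)
\]
is a surjective homomorphism. It turns $E_p$ into an $H$-torus of rational type. Let $T:=\Ind_H^ZE_p$.

Since $S$ is a $p'$-group, an element of order $p$ has the form $(u,1,j)$. By Lemma \ref{covering} (c), it has a conjugate with $\psi(u)=0$ and $\lambda(u)+j\neq0$. This also holds for $u=0$, as then $j\neq0$. That conjugate acts on $E_p$ as a non-trivial translation. So $T$ is $p$-free.

On the summand of $V(T)$ belonging to the coset $S_0s$, the group $U$ acts through the non-trivial characters in the line $\FF_p(\psi\circ s)$. These lines are distinct for distinct cosets. Hence $U$ has no non-zero fixed vectors, and $T$ is of rational type by Lemma \ref{clifford}. Finally, $U$ is the kernel of $Z\to S\times\FF_p$.
\end{proof}

\subsection{Seeds of Eisenstein Type}

Rigidity requires non-real representations. Adding $\omega$ as a central scalar would create fixed points. Instead, we tensor with a lattice that has an invariant vector modulo $p$, so that the translation parts survive.

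\begin{lemma}\label{twist}
For every prime $p$ there are a solvable group $R$ and a $\ZZ[\omega][R]$-lattice $Y$ such that:
\begin{itemize}
\item[(a)] $|R|$ has the same prime divisors as $3p(p-1)$, and $Y$ has even rank over $\ZZ[\omega]$;
\item[(b)] $\End_{\QQ R}(Y\otimes\QQ)=K$;
\item[(c)] $Y/pY$ contains a non-zero $R$-invariant vector $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D:=\ZZ[\omega]/p\ZZ[\omega]$. The group $R_0:=D\rtimes\langle\omega\rangle$ acts on $D$ by $x\mapsto\varepsilon x+d$. Put $R:=\AGL(1,\FF_p)^D\rtimes R_0$. This group acts linearly on the torus $T_Y$ of all maps
\[
f\colon D\to E_p\otimes_\ZZ\ZZ[\omega].
\]
Here $\AGL(1,\FF_p)^D$ acts pointwise, and $(d,\varepsilon)\in R_0$ sends $f$ to the map $x\mapsto\varepsilon f(\varepsilon^{-1}(x-d))$. The lattice of $T_Y$ has rank $p^2(p-1)$ over $\ZZ[\omega]$, which is even.

The stabilizer of the summand at $x=0$ acts on $V(E_p)\otimes K$ through $\AGL(1,\FF_p)\times\langle\omega\rangle$, with endomorphism algebra $K$. Lemma \ref{clifford}, applied with $N=\AGL(1,\FF_p)^D$, gives $\End_{\QQ R}V(T_Y)=K$.

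The constant maps with values in $t\otimes D$ form a finite subgroup $C\leq T_Y$, stable under $R$ and $\ZZ[\omega]$. The map $y(x):=t\otimes x$ has order $p$ and does not lie in $C$. It is fixed by $\AGL(1,\FF_p)^D$, and $(d,\varepsilon)$ sends it to $y-t\otimes d$. So $y$ defines an $R$-invariant point of order $p$ of $T_Y/C$. We take $Y$ to be the lattice of $T_Y/C$.
\end{proof}

\begin{prop}\label{eisenstein}
For every prime $p$ there is a $p$-seed $(Z,T)$ of Eisenstein type whose top is solvable and involves only primes dividing $6p(p^2-1)$. Moreover, $V(T)$ has even dimension over $K$, and $Z$ acts on it with $K$-determinant one.
\end{prop}

\begin{proof}
Apply Proposition \ref{wreath} to the seed of Proposition \ref{rationalseed} and the group $Q=R\times\ZZ_p$. We obtain a $p$-seed $(Z_1,T_1)$ of rational type with top $S_1:=S\times R$. Let $O_1$ be the kernel of $Z_1\to S_1\times\ZZ_p$ and $\Lambda_1$ the lattice of $T_1$. The translation parts $\tau_1(z)$ lie in $\Lambda_1/p\Lambda_1$. The group $Z_1$ acts on $Y$ through $R$. The subgroup $O_1$ acts trivially on $Y$, and by Proposition \ref{wreath} (4) so does every element of order $p$.

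Let $m:=2$ if $p$ is odd and $m:=3$ if $p=2$. Let $T_2$ be the torus with lattice $\Lambda_1\otimes_\ZZ Y$. We let $z=(z_1,\ldots,z_m)\in Z_1^m$ act on $T_2$ with linear part $z_1\otimes z_2$ and translation part
\[
\tau_1(z_1)\otimes y\in(\Lambda_1\otimes Y)/p(\Lambda_1\otimes Y).
\]
This is an action because $y$ is invariant. The representation $V(T_2)$ is the external tensor product of $V(T_1)$ and $Y\otimes\QQ$, so its endomorphism algebra is $\QQ\otimes K=K$. Put
\[
Z:=Z_1\wr\ZZ_m,\qquad T:=\Ind_{Z_1^m}^ZT_2.
\]

\emph{Type and top.} The $i$-th factor of $O_1^m$ has no non-zero fixed vector in the $i$-th summand of $V(T)$ and acts trivially on the others. Thus $T$ is of Eisenstein type by Lemma \ref{clifford}. Adding up the $m$ homomorphisms $Z_1\to\ZZ_p$, we obtain a surjection
\[
Z\to(S_1\wr\ZZ_m)\times\ZZ_p.
\]
Its kernel is a $p$-group containing $O_1^m$, so it has no non-zero fixed vectors. The top $S_1\wr\ZZ_m$ is solvable and involves only the stated primes.

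\emph{Freeness.} Since $p\nmid m$, an element $z\in Z$ of order $p$ lies in $Z_1^m$. After conjugation we may assume that $z_1$ has order $p$. The component $z_2$ has order $1$ or $p$, so it acts trivially on $Y$. Choose a $\ZZ$-linear form $\varphi$ on $Y$ with $\varphi(y)\equiv1\bmod p$. Then $\id\otimes\varphi\colon T_2\to T_1$ intertwines $z$ and $z_1$. As $z_1$ has no fixed point on $T_1$, the element $z$ has none on $T_2$, and hence none on $T$.

\emph{Determinant.} The determinants on $\Lambda_1$ are $\pm1$, and those on $Y$ are sixth roots of unity. The rank of $Y$ over $\ZZ[\omega]$ is even. The rank of $\Lambda_1$ is a multiple of $|R|$, hence of $6$. Therefore $Z_1^m$ acts on each summand of $V(T)$ with determinant one. The summands have even dimension over $K$, so permuting them also has determinant one.
\end{proof}

\section{Proof of the Second Main Theorem}

\begin{proof}[Proof of Theorem \ref{main2}]
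Let $\Pi$ be the set of primes $p\leq n$. For $p\in\Pi$, all prime divisors of $6p(p^2-1)$ belong to $\Pi$. Choose a $p$-seed as in Proposition \ref{eisenstein} for each $p\in\Pi$, and let $S_p$ be its top. Put
\[
Q^+:=Q\times\prod_{q\in\Pi}S_q.
\]
All prime divisors of $|Q^+|$ lie in $\Pi$. Apply Proposition \ref{wreath} to the $p$-seed and the group $Q\times\prod_{q\neq p}S_q$. This gives a surjection $G_p\to Q^+$ whose kernel $N_p$ is a $p$-group, and a $p$-free $G_p$-torus $T_p$ of Eisenstein type. Define
\[
G:=\Big\{(g_p)\in\prod_{p\in\Pi}G_p\ \Big|\ \text{all }g_p\text{ have the same image in }Q^+\Big\},\qquad T:=\prod_{p\in\Pi}T_p.
\]
Then $G$ is an extension of $Q^+$ by $\prod N_p$. Each projection $G\to G_p$ is surjective, and its kernel $\prod_{q\neq p}N_q$ is a $p'$-group.

Let $g\in G$ have prime order $p$. Then $p\in\Pi$, and the image of $g$ in $G_p$ has order $p$. So $g$ has no fixed point on $T_p$. Hence $G$ acts freely on $T$. We give $T$ the complex structure defined by $\ZZ[\omega]\otimes\RR=\CC$. The action of $G$ is then holomorphic, and $X:=T/G$ is a hyperelliptic manifold with holonomy group $\rho(G)$.

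(1) By Proposition \ref{wreath} (4), the surjection $G\to Q$ factors through $\rho(G)$. Its kernel is solvable, because the groups $N_p$ and $S_p$ are.

(2) The complex holonomy representation is $W=\bigoplus W_p$ with $W_p:=V(T_p)\otimes_K\CC$. The endomorphism algebra of $V(T_p)\otimes_\QQ\CC=W_p\oplus\overline W_p$ is $K\otimes_\QQ\CC\simeq\CC\times\CC$. Hence $W_p$ is irreducible and not isomorphic to $\overline W_p$, and its character field is $K$. The subgroup $N_p\leq G$ has no non-zero fixed vector in $V(T_p)$ and acts trivially on $V(T_q)$ for $q\neq p$. So the $2\pi(n)$ representations $W_p$ and $\overline W_p$ are pairwise non-isomorphic. Therefore $X$ is rigid, and $\varrho(X)=b_2(X)=\pi(n)$ by Proposition \ref{picard}.

(3) The lattice of $T$ is free over the principal ideal domain $\ZZ[\omega]$, so $T$ is a power of $\CC/\ZZ[\omega]$. The seeds have even dimension and determinant one, so the wreath products in Proposition \ref{wreath} also act with determinant one. Hence $G$ preserves a holomorphic volume form on $T$.

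(4) Let $\Gamma:=\pi_1(X)$. By \cite{Sz96}, $\Out(\Gamma)$ is finite if and only if the rational holonomy representation is multiplicity-free and its irreducible constituents remain irreducible over $\RR$. This is the case here, since the $V(T_p)$ are pairwise non-isomorphic and $V(T_p)\otimes\RR$ has endomorphism algebra $\CC$.

An automorphism of $X$ lifts to an affine map normalizing $\Gamma$. If it induces an inner automorphism, some lift centralizes $\Gamma$. This lift is a translation by a $G$-invariant vector, hence the identity. So $\Aut(X)$ embeds in $\Out(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
(a) Take $n=3$ in Theorem \ref{main2}. The dimensions are unbounded, because the finite subgroups of $\GL(d,\ZZ)$ have bounded order for fixed $d$.

(b) The manifold of Theorem \ref{main2} has solvable holonomy and Picard number $\pi(n)$. Conversely, let $X$ be rigid with a solvable holonomy group mapping onto $Q$. Then $b_1(X)=0$ and $H_1(X,\ZZ)$ maps onto $Q/[Q,Q]$. Theorem \ref{main1} gives $\varrho(X)\geq\pi(n)$.

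(c) This follows from parts (1) and (4) of Theorem \ref{main2}.
\end{proof}

\begin{rem}
The proof uses only that $\Pi$ is a finite set of primes containing $2$, $3$ and the prime divisors of $|Q|$, and that with each $p$ it contains the prime divisors of $p^2-1$. For any such set we obtain $\varrho(X)=|\Pi|$. For example, Picard number three suffices for all groups of order $2^a3^b7^c$, and for all groups of order $2^a3^b17^c$.
\end{rem}

\begin{thebibliography}{xxxxxxxxx}

\bibitem[AK57]{AK} \textsc{L. Auslander, M. Kuranishi}: On the holonomy group of locally Euclidean spaces. Ann. of Math. (2) 65 (1957), 411--415.

\bibitem[BDP18]{BDP} \textsc{R. G. Bettiol, A. Derdzinski, P. Piccione}: Teichm\"uller theory and collapse of flat manifolds. Ann. Mat. Pura Appl. (4) 197 (2018), 1247--1268.

\bibitem[C+02]{Cameron} \textsc{P. J. Cameron, M. Giudici, G. A. Jones, W. M. Kantor, M. H. Klin, D. Maru\v{s}i\v{c}, L. A. Nowitz}: Transitive permutation groups without semiregular subgroups. J. London Math. Soc. (2) 66 (2002), 325--333.

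\bibitem[C+25]{CLMOX} \textsc{J. Chen, M. Lee, D. Mitrovi\'c, E. A. O'Brien, B. Xia}: Elusive groups from non-split extensions. arXiv:2508.12652 (2025).

\bibitem[CW89]{CW} \textsc{G. Cliff, A. Weiss}: Torsion free space groups and permutation lattices for finite groups. Contemp. Math. 93 (1989), 123--132.

\bibitem[DG22]{DG} \textsc{A. Demleitner, C. Glei\ss ner}: The Classification of Rigid Hyperelliptic Fourfolds. arXiv:2201.08138 (2022).

\bibitem[HS86]{HillerSah} \textsc{H. Hiller, C.-H. Sah}: Holonomy of flat manifolds with $b_1=0$. Quart. J. Math. Oxford Ser. (2) 37 (1986), 177--187.

\bibitem[HSz91]{HS91} \textsc{G. Hiss, A. Szczepa\'nski}: On torsion free crystallographic groups. J. Pure Appl. Algebra 74 (1991), 39--56.

\bibitem[HSz95]{HS95} \textsc{G. Hiss, A. Szczepa\'nski}: Holonomy groups of Bieberbach groups with finite outer automorphism groups. Arch. Math. 65 (1995), 8--14.

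\bibitem[L18]{Lutowski} \textsc{R. Lutowski}: Flat manifolds with homogeneous holonomy representation. arXiv:1803.07177 (2018).

\bibitem[Sz96]{Sz96} \textsc{A. Szczepa\'nski}: Outer automorphism groups of Bieberbach groups. Bull. Belg. Math. Soc. Simon Stevin 3 (1996), 585--593.

\bibitem[Sz06]{Sz06} \textsc{A. Szczepa\'nski}: Problems on Bieberbach groups and flat manifolds. Geom. Dedicata 120 (2006), 111--118.

\end{thebibliography}

\end{document}
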